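\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A universal two-thirds law for valley production in aging Ising spin glasses and ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Record dynamics describes aging by dividing the energy trace of a quenched system into ``valleys'', marked by alternating records of the lowest energy and of the highest barrier. Simulations of the $\pm J$ Edwards-Anderson model found that the number of valleys grows logarithmically in the glass, but saturates once the fraction $p$ of ferromagnetic bonds passes a sharp threshold. We study this number rigorously in the thermodynamic limit. When the energy is read once per sweep for $n$ sweeps, beginning after a waiting time that need only be polynomial in the number $N$ of spins, the valley count is asymptotic to $\frac23\ln n$. The coefficient is the same in every dimension, for every $p$, from every initial state, and at every temperature with finite specific heat, hence at almost all temperatures. Neither equilibration nor any rate of decay of correlations is assumed. When instead every spin flip is recorded from the moment of the quench, at least $c\ln N\ln t$ valleys are entered by time $t$, with $c$ independent of $p$. Logarithmic valley production thus occurs in the ferromagnet as well as in the glass, and does not by itself indicate a hierarchical landscape.
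\end{abstract}
\maketitle

\section{Introduction}

Many problems in the physics of glasses, in biology and in optimization are phrased as motion through a rugged energy landscape~\cite{Wales}. Such a landscape has too many dimensions to be surveyed directly, so its structure is usually inferred from the way a system relaxes in it. The standard experiment is a quench to low temperature, after which a glass ages: its evolution keeps slowing down without coming to rest~\cite{Struik}. A ferromagnet also slows down as its domains coarsen, although the barriers it crosses are thought to be of a different kind~\cite{Shore}. One would like an observable that tells these situations apart from a single time series.

Record dynamics (RD)~\cite{SD03,SBJ} offers a candidate. In RD, a glass advances through irreversible events that are triggered by fluctuations of record size. Since records of independent trials accumulate logarithmically~\cite{Renyi}, so should these events. Dall and Sibani~\cite{DS03} made this idea measurable by cutting the energy trace into valleys, with the expectation that a simple landscape would produce few valleys or none~\cite{DS03,BS05}. Boettcher and Rahman~\cite{BR} applied the method to the cubic Edwards-Anderson model (EA)~\cite{EA} with a fraction $p$ of ferromagnetic bonds. They found logarithmic growth below $p_c\approx0.77$ and a plateau above it. This threshold agrees with the zero-temperature transition~\cite{Hartmann} and with a change in two-time correlations~\cite{Manssen}, and they attributed the plateau to the loss of landscape hierarchy. Records of the total energy are known to blur local events in large systems~\cite{SB18,BR}. To our knowledge, however, neither the logarithmic law nor its coefficient has been derived for these spin systems.

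Here we prove the logarithmic law and find its coefficient. In a large aged system observed for $n$ sweeps, the number of valleys is
\begin{equation}
V(n)\simeq\tfrac23\ln n \label{eq:law}
\end{equation}
for \emph{every} $p$, including the pure ferromagnet. We also prove a logarithmic lower bound, uniform in $p$, for the count that starts at the quench. Thus the growth law of Ref.~\cite{BR} can be made exact, but it extends across the threshold reported there.

The difficulty is that almost nothing is known rigorously about the low-temperature state of EA, so the proof cannot depend on it. We first show that the aged energy trace is Gaussian. Such limits go back to Holley and Stroock~\cite{HS79} and are usually derived in equilibrium states with decaying correlations; static limit theorems without such decay appear in Ref.~\cite{CJ98}. We use only the smallness of the entropy production, an idea taken from Refs.~\cite{Holley,GPV,LMRRW}. We then count the valleys of a Gaussian trace. The classical theory of its extremes requires correlations that decay faster than $1/\ln t$~\cite{Berman,LLR}, which cannot be assumed in a glass. We retain Berman's comparison method, and the observation of Mittal and Ylvisaker~\cite{MY} that slow modes act as a random shift. What replaces the decay condition is that a finite specific heat leaves little spectral weight on \emph{most} time scales.

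Section~\ref{sec:models} introduces the models. Section~\ref{sec:rd} defines the protocol and the valley count, and shows where the number $2/3$ comes from. Section~\ref{sec:results} states and proves our results, and Sec.~\ref{sec:conclusion} discusses their meaning and limits.

\section{Models}\label{sec:models}

We consider $N=L^d$ spins $\sigma_i=\pm1$ on a periodic hypercubic lattice, with $d\ge1$, $L\ge3$ and
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j .
\end{equation}
The nearest-neighbor bonds are independent, equal to $+1$ with probability $p$ and to $-1$ otherwise. For $d=3$ this is the family simulated in Ref.~\cite{BR}. Let $\pi=e^{-\beta H}/\mathcal Z(\beta)$ be the Gibbs measure at $T=1/\beta>0$. Angular brackets denote the average over all randomness, and $\nu[F]$ is the mean of $F$ under a measure $\nu$. The limit $\Phi(\beta)=\lim N^{-1}\av{\ln\mathcal Z(\beta)}$ exists and is convex. Our only hypothesis on the temperature is
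\begin{equation}
c_\beta=\liminf_{\theta\to0}\frac{\Phi(\beta+\theta)+\Phi(\beta-\theta)-2\Phi(\beta)}{\theta^2}<\infty . \label{eq:heat}
\end{equation}
Where $\Phi''$ exists, $\beta^2c_\beta$ is the specific heat. By convexity, Eq.~(\ref{eq:heat}) holds for Lebesgue-almost every $T$.

Write $\sigma^i$ for $\sigma$ with spin $i$ flipped, and $\nabla_iF(\sigma)=F(\sigma^i)-F(\sigma)$. Spin $i$ flips at rate $c_i=w(\nabla_iH)$, with the Metropolis rule $w(x)=\min(1,e^{-\beta x})$ or the heat-bath rule $w(x)=1/(1+e^{\beta x})$. One unit of time is one sweep. We use the notation
\begin{equation}
\cL F=\sum_ic_i\nabla_iF,\qquad P_t=e^{t\cL},\qquad \Gamma(F,G)=\sum_ic_i\,\nabla_iF\,\nabla_iG .
\end{equation}
Positive constants $c,C$ may change from line to line, but never depend on $L$ or on the bonds.

\section{Aging and Record Dynamics}\label{sec:rd}

\subsection{Quenches and Waiting Times}

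The system is quenched to temperature $T$ at time zero, from an arbitrary initial state. After a waiting time $t_w$ we start a fresh list of records and read the energy once per sweep,
\begin{equation}
x_k=H(\sigma(t_w+k)),\qquad k=1,2,\ldots \label{eq:trace}
\end{equation}
Resetting the records was proposed in Ref.~\cite{DS03} as a probe of the interior of a valley. It discards the records set during the initial drop in energy. We allow either of two choices:
\begin{enumerate}
\item[(a)] $t_w$ is deterministic and $t_w/N^2\to\infty$;
\item[(b)] $t_w$ is drawn independently and uniformly from $[0,t_a]$, where $t_a/N\to\infty$.
\end{enumerate}
Both permit waiting times far shorter than the expected equilibration time of a spin glass. The count without a reset is treated in Sec.~\ref{sec:quench}.

\subsection{Valleys in an Energy Trace}

For any sequence $x_1,x_2,\ldots$, the lowest energy and the highest barrier up to step $k$ are
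\begin{equation}
m_k=\min_{j\le k}x_j,\qquad B_k=\max_{j\le k}\,(x_j-m_j).
\end{equation}
Step $k$ is labeled E if $k=1$ or $m_k<m_{k-1}$, and B if $B_k>B_{k-1}$. Other steps carry no label. Following Refs.~\cite{DS03,BR}, each run of equal labels is collapsed to one letter, and each resulting string BEB is a valley. We let $V(n)$ be the number of runs of B's that begin at or before step $n$. It differs from the number of strings BEB by at most one, and is unchanged by shifting or positively rescaling the trace.

\subsection{Valleys Generated by Fluctuations Alone}

The extremes of a trace without memory have a well-known limit~\cite{Resnick}. It consists of two independent Poisson processes $\Pi^+$ and $\Pi^-$ of points (time, height) in $(0,\infty)\times\mathbb R$, each with intensity $dt\,e^{-x}dx$. They describe upward and downward fluctuations, respectively. Let $y(t)$ be the largest height in $\Pi^-$ up to time $t$, and let
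\begin{equation}
b(t)=\sup\{x+y(s):\ (s,x)\in\Pi^+,\ s\le t\}.
\end{equation}
Jumps of $y$ are labeled E and jumps of $b$ are labeled B. Let $V^*(s,t]$ be the number of runs of B's that begin in $(s,t]$.

\begin{lemma}\label{lem:poisson}
As $K\to\infty$, $V^*(e^{-K},1]/K\to2/3$ and $[b(1)-b(e^{-K})]/K\to2$ in probability.
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto(at,x+\ln a)$ preserves the intensity. Hence we may work on $(1,e^K]$, and the laws of $y(t)-\ln t$ and $b(t)-2\ln t$ do not depend on $t$. This proves the second claim.

The successive values $y_k$ of $y$ form a Poisson process of unit rate on $\mathbb R$~\cite{Resnick}. Given these values, $y_k$ stands for a time $e^{y_k}\xi_k$, and the highest point of $\Pi^+$ during that time has height $y_k+\ln(\xi_k/\xi_k')$. Here all $\xi_k,\xi_k'$ are independent standard exponentials. The $k$th excursion above the running minimum therefore has height $2y_k+\Lambda_k$, where the $\Lambda_k$ are independent with distribution function $\Psi(z)=1/(1+e^{-z})$.

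An excursion contains a run of B's exactly when it is higher than all earlier ones. Given $\Lambda_k=z$, the number of higher earlier excursions is Poisson with mean
\[
\int_0^\infty[1-\Psi(z+2h)]\,dh=-\tfrac12\ln\Psi(z).
\]
The excursions that produce a valley thus have density
\begin{equation}
\int\sqrt{\Psi}\,d\Psi=\tfrac23
\end{equation}
on the $y$-axis. The first claim follows from the ergodic theorem for the marked Poisson process $(y_k,\Lambda_k)$, together with $y(e^K)/K\to1$.
\end{proof}

No landscape enters this computation. Our task is to show that it governs the interacting system, however long its memory.

\section{Analytical Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0\le p\le1$, and let $T>0$ satisfy Eq.~(\ref{eq:heat}). Take any initial state and a waiting time of type (a) or (b). Along every sequence $L\to\infty$ for which the law of $V(n)$ for the trace~(\ref{eq:trace}) converges for each $n$,
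\begin{equation}
\lim_{n\to\infty}\ \lim_{L\to\infty}\av{\left|\frac{V(n)}{\ln n}-\frac23\right|}=0 .
\end{equation}
\end{theorem}

Since $V(n)\le n$, every sequence of sizes has such a subsequence. The theorem therefore covers all thermodynamic limits, without assuming that there is only one.

\begin{theorem}\label{thm:quench}
Let $d\ge1$ and $T>0$. Start from independent, uniformly random spins and record the energy after every flip. There are $c,t_0>0$, depending only on $d$ and $T$, with the following property. For every $p$ and every fixed $t\ge t_0$, the valley count up to time $t$ is at least $c\ln N\ln t$ with probability tending to one as $L\to\infty$.
\end{theorem}

A logarithmic slope proportional to $\ln N$ was seen numerically in the spin glass by Dall and Sibani~\cite{DS03}. Theorem~\ref{thm:quench} proves a lower bound of that form and shows that the ferromagnet obeys it too.

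\subsection{Energy Fluctuations in an Aged System}

\begin{proposition}\label{prop:clt}
Under the hypotheses of Theorem~\ref{thm:main}, every sequence of sizes has a subsequence along which the finite-dimensional distributions of $N^{-1/2}(x_k-x_1)$ converge to those of $X_k-X_1$. Conditionally on a random measure $\rho$ on $(0,\infty)$, the sequence $X$ is centered Gaussian with covariance
\begin{equation}
r(k-l)=\int e^{-\omega|k-l|}\rho(d\omega). \label{eq:cov}
\end{equation}
The total mass $\chi$ of $\rho$ satisfies $\av\chi\le c_\beta$, and $\int(1-e^{-2\omega})\rho(d\omega)\ge c$ almost surely.
\end{proposition}

\begin{proof}
All finite-size estimates below are uniform in the bonds. Constants may depend on the fixed times involved.

\emph{Step 1: The entropy production is small.} Fix the bonds. Let $\nu_t$ be the law of $\sigma(t)$, let $D(\cdot|\cdot)$ be relative entropy, and let $\|\cdot\|_{\rm TV}$ be total variation distance. For a measure $\nu$, put $a_i(\sigma)=\nu(\sigma)c_i(\sigma)$ and
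\[
I(\nu)=\sum_{i,\sigma}\Big[\sqrt{a_i(\sigma)}-\sqrt{a_i(\sigma^i)}\Big]^2 .
\]
Detailed balance and $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ give $-\frac{d}{dt}D(\nu_t|\pi)\ge2I(\nu_t)$. Also, $D(\nu_0|\pi)\le CN$ and $I$ is convex. Hence the time average $\nu=t_a^{-1}\int_{t_1}^{t_1+t_a}\nu_t\,dt$ satisfies, for all $s\ge0$,
\begin{equation}
I(\nu P_s)\le CN/t_a,\qquad \|\nu P_s-\nu\|_{\rm TV}\le s/t_a . \label{eq:quiet}
\end{equation}
In case (b) we take $t_1=0$, so that $\nu$ is the law at the waiting time.

In case (a) we take $t_1=t_w$ and $t_a=\sqrt{t_w}$. With $f=d\nu_t/d\pi$, Jensen's inequality and reversibility give $\pi[f\ln P_sf]\ge\pi[P_{s/2}f\ln P_{s/2}f]$. By Pinsker's inequality,
\[
2\|\nu_t-\nu_{t+s}\|_{\rm TV}^2\le D(\nu_t|\nu_{t+s})\le D(\nu_t|\pi)-D(\nu_{t+s/2}|\pi).
\]
The left side is nonincreasing in $t$. Summing over the multiples $t$ of $s/2$ in $[0,t_w]$ yields $\|\nu_{t_w}-\nu_{t_w+s}\|_{\rm TV}^2\le CNs/t_w$, and so $\|\nu-\nu_{t_w}\|_{\rm TV}\to0$. In both cases we may therefore restart the clock with $\sigma(0)$ drawn from $\nu$, and both bounds in Eq.~(\ref{eq:quiet}) tend to zero for fixed $s$.

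We also need
\begin{equation}
D(\nu|\pi)=o(N). \label{eq:entropy}
\end{equation}
Remove a grid of at most $CN/\ell$ sites that cuts the lattice into boxes of side at most $\ell$. Single-spin conditional probabilities under $\pi$ are bounded below, so the marginal on the grid contributes at most $CN/\ell$ to $D(\nu|\pi)$. Given the grid spins, $\pi$ is a product over boxes. Each factor obeys a logarithmic Sobolev inequality with a constant $C_\ell$, and a product obeys it with the same constant~\cite{DSC}. The chain rule gives $D(\nu|\pi)\le CN/\ell+C_\ell I(\nu)$, which proves Eq.~(\ref{eq:entropy}).

\emph{Step 2: Extensive observables.} Call $F$ extensive if it is a sum over sites, $F=\sum_xF_x$, with $|F_x|\le C$ and $|\nabla_iF_x|\le Ce^{-|i-x|/C}$ uniformly in $L$ and $\sigma$. Then $|\nabla_iF|\le C$. Bounding $|\nabla_j\nabla_iF_x|$ by the smaller of its two available estimates gives $|\nabla_j\nabla_iF|\le Ce^{-|i-j|/C}$. Thus $\cL F$ and $\Gamma(F,G)$ are extensive whenever $F$ and $G$ are. So is $P_tF$, uniformly for bounded $t$. This follows from the standard bound $\|\nabla_iP_tF_x\|_\infty\le\sum_j(e^{CtA})_{ij}\|\nabla_jF_x\|_\infty$, where $A$ is the adjacency matrix (Ref.~\cite{Liggett}, Theorem I.3.9). The energy is extensive.

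For any $F$, the quantity $\frac12[F(\sigma)+F(\sigma^i)]\nabla_iG(\sigma)$ is odd under flipping spin $i$. Therefore
\[
\nu[F\cL G]+\tfrac12\nu[\Gamma(F,G)]=\tfrac14\sum_{i,\sigma}[a_i(\sigma)-a_i(\sigma^i)]\,[F(\sigma)+F(\sigma^i)]\,\nabla_iG(\sigma).
\]
For extensive $G$, the Cauchy-Schwarz inequality gives an approximate integration by parts,
\begin{equation}
\Big|\nu[F\cL G]+\tfrac12\nu[\Gamma(F,G)]\Big|\le C\sqrt{NI(\nu)}\,\Big(\nu[F^2]^{1/2}+\max_i\|\nabla_iF\|_\infty\Big). \label{eq:parts}
\end{equation}
Taking $F=\cL G$ shows that $\nu[(\cL G)^2]\le CN$. By Eq.~(\ref{eq:quiet}), the same holds under $\nu P_s$. Now $G(\sigma(s))-G(\sigma(0))$ is the time integral of $\cL G$ plus a martingale of variance $O(N)$. Hence
\begin{equation}
\av{[G(\sigma(s))-G(\sigma(0))]^2}\le CN , \label{eq:frozen}
\end{equation}
so the density $G/N$ is asymptotically constant during the observation.

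\emph{Step 3: The relaxation spectrum.} For extensive $F$ and $G$, put $\phi=N^{-1}[\Gamma(\cL F,G)-\Gamma(F,\cL G)]$. It is bounded, and $|\nabla_i\phi|\le C/N$. Applying Eq.~(\ref{eq:parts}) with $\phi\,\cL F$ in place of $F$ gives
\[
\nu[\phi\,\cL F\,\cL G]=-\tfrac12\nu[\phi\,\Gamma(\cL F,G)]+o(N),
\]
since the terms containing $\nabla_i\phi$ contribute $O(\nu[|\cL F|]+1)=O(\sqrt N)$. Exchange $F$ and $G$, keeping the same $\phi$, and subtract. The result is $\nu[\phi^2]\to0$.

Consider the random functions
\[
g_N(a,b)=N^{-1}\Gamma(P_aH,P_bH)(\sigma(0)),\qquad a,b\ge0 .
\]
They are uniformly bounded and Lipschitz on compact sets, so they converge in law along a subsequence. We have just shown that $(\partial_a-\partial_b)g_N\to0$ in mean square, uniformly on compact sets. The limit therefore has the form $g(a+b)$, and it is a positive semidefinite kernel. By Widder's theorem~\cite{Widder}, every such continuous function is a Laplace transform, $g(t)=\int_{\mathbb R}e^{-\omega t}\mu(d\omega)$, of a positive measure $\mu$.

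The limit does not vanish. From any configuration, a given spin has a nonzero local field one sweep later with probability at least $c$. Indeed, if its field is nonzero it suffices that no neighbor flips, and otherwise that exactly one flip occurs among its neighbors. Thus $P_1\Gamma(H,H)\ge cN$, and Eq.~(\ref{eq:frozen}) gives $g(0)\ge c$. By the Lipschitz bound, $\int_0^1g(2a)\,da\ge c$ as well.

\emph{Step 4: The specific heat bounds the spectral weight.} Fix $t$ and the starting configuration. The martingale $M_s=P_{t-s}H(\sigma(s))-P_tH(\sigma(0))$ has bounded jumps $\Delta_i=\nabla_iP_{t-s}H$. For $|\theta|\le1$, put
\begin{equation}
\mathcal A=\int_0^t\sum_ic_i\,(e^{\theta\Delta_i}-1-\theta\Delta_i)\,ds
=\frac{\theta^2}{2}\int_0^t\Gamma(P_{t-s}H,P_{t-s}H)(\sigma(s))\,ds+O(|\theta|^3N). \label{eq:comp}
\end{equation}
Then $e^{\theta M_t-\mathcal A}$ is the density of the process with rates $c_ie^{\theta\Delta_i}$. By Jensen's inequality, the logarithm of the mean of $e^{\theta M_t}$ is at least the mean of $\mathcal A$ under these tilted rates. The rates change by $O(\theta)$, so by Duhamel's formula the mean of an extensive observable changes by $O(\theta N)$. With $v_t$ the variance of $H(\sigma(t))$ given the starting configuration, we obtain
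\[
\ln P_te^{\theta H}\ge\theta P_tH+\tfrac12\theta^2v_t-C|\theta|^3N .
\]
Stationarity of $\pi$ and the Gibbs variational inequality give
\[
\ln\frac{\mathcal Z(\beta-\theta)}{\mathcal Z(\beta)}=\ln\pi[P_te^{\theta H}]\ge\nu[\ln P_te^{\theta H}]-D(\nu|\pi).
\]
Add these bounds for $\theta$ and $-\theta$, divide by $N$, and average over the bonds. By Eqs.~(\ref{eq:entropy}) and~(\ref{eq:frozen}),
\[
\Phi(\beta+\theta)+\Phi(\beta-\theta)-2\Phi(\beta)\ge\theta^2\av{\int_0^tg(2a)\,da}-C|\theta|^3 .
\]
Letting $\theta\to0$ and then $t\to\infty$ gives $\av{\int_0^\infty g(2a)\,da}\le c_\beta$. Hence $\mu$ is carried by $(0,\infty)$. The measure $\rho(d\omega)=\mu(d\omega)/2\omega$ has mass $\chi=\int_0^\infty g(2a)\,da$, and $\int(1-e^{-2\omega})\rho(d\omega)=\int_0^1g(2a)\,da$. This proves both asserted bounds.

\emph{Step 5: The limit is Gaussian.} Take $z_1,\ldots,z_n$ with $\sum_kz_k=0$, and fix $s_0>0$. By Eq.~(\ref{eq:quiet}), we may replace $\sum_kz_kx_k$ by
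\[
\sum_kz_kH(\sigma(s_0+k))=\cL G(\sigma(0))+M,\qquad G=\sum_kz_k\int_0^kP_{s_0+s}H\,ds .
\]
The first term on the right is the conditional mean given $\sigma(0)$, and $M$ is the final value of a martingale with bounded jumps. Define
\[
Q=\sum_{k,l}z_kz_l\int e^{-\omega|k-l|}\rho(d\omega),\qquad
Q'=\int e^{-2\omega s_0}\Big(\sum_kz_ke^{-\omega k}\Big)^2\rho(d\omega).
\]
By Eq.~(\ref{eq:frozen}), the predictable quadratic variation of $M/\sqrt N$ differs by $o(1)$ in probability from
\[
Q_N=\sum_{k,l}z_kz_l\int_0^{s_0+\min(k,l)}g_N(s_0+k-s,\,s_0+l-s)\,ds .
\]
This quantity is bounded, is known at time zero, and converges in law to $Q-Q'$. The exponential martingale constructed as in Eq.~(\ref{eq:comp}), now with $\theta=\mathrm i/\sqrt N$, is bounded and has conditional mean one. It follows that
\[
\av{e^{\mathrm iM/\sqrt N}}=\av{e^{-Q_N/2}}+o(1)\longrightarrow\av{e^{-(Q-Q')/2}} .
\]
For the conditional mean, Eq.~(\ref{eq:parts}) gives
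\[
N^{-1}\av{(\cL G)^2}\longrightarrow-\tfrac12\sum_{k,l}z_kz_l\av{\int_0^lg(2s_0+k+s)\,ds}=\av{Q'} .
\]
Since $\av\chi<\infty$, we have $\av{Q'}\to0$ as $s_0\to\infty$. The characteristic function of $N^{-1/2}\sum_kz_kx_k$ therefore tends to $\av{e^{-Q/2}}$, as claimed.
\end{proof}

\subsection{Valleys in a Gaussian Trace}

The covariance~(\ref{eq:cov}) may decay arbitrarily slowly. The valley count turns out to be insensitive to this.

\begin{proposition}\label{prop:gauss}
Let $X$ be centered Gaussian with covariance~(\ref{eq:cov}), where $\rho$ is any fixed probability measure on $(0,\infty)$. Put $q=\int(1-e^{-2\omega})\rho(d\omega)$. Then $V(n)/\ln n\to2/3$ in mean, $B_n/\sqrt{8\ln n}\to1$ in probability, and $\av{V(n)}\le100\,q^{-1}\ln n$ for $n\ge3$.
\end{proposition}

\begin{proof}
\emph{Step 1: Most scales carry little weight.} Let $\lambda$ be the distribution of the logarithmic relaxation time $v=\ln(1/\omega)$ under $\rho$, and put
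\[
\epsilon(u)=u\,\sup_{h\ge1}\frac{\lambda\big([u-h,u+h]\cap[u/2,\infty)\big)}{h}.
\]
The Hardy-Littlewood inequality~\cite{Rudin} states that the maximal function of a measure of mass $m$ exceeds $a$ only on a set of length at most $Cm/a$. Apply it to the restriction of $\lambda$ to $[\sqrt U/2,\infty)$, whose mass tends to zero. For each fixed $\epsilon>0$, the length of the exceptional set satisfies
\begin{equation}
\big|\{u\le U:\ \epsilon(u)>\epsilon\}\big|\le\sqrt U+CU\epsilon^{-1}\lambda\big([\sqrt U/2,\infty)\big)=o(U). \label{eq:most}
\end{equation}

\emph{Step 2: Poisson extremes on those scales.} Let $u\to\infty$ with $\epsilon(u)\to0$. In this step, write $n=e^u$ and consider indices $j\le n$. Split $X=Y+Z$ into independent stationary Gaussian sequences, built from the parts of $\lambda$ on $v<u$ and on $v\ge u$.

The slow part is nearly constant. Indeed, $\av{(Z_j-Z_k)^2}\le2\kappa|j-k|/n$, where
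\[
\kappa=\int_{v\ge u}e^{u-v}\lambda(dv)\le C\epsilon(u)/u .
\]
The Sudakov-Fernique comparison~\cite{AT} with Brownian motion gives $\av{\max_j|Z_j-Z_1|}\le C\sqrt\kappa=o(u^{-1/2})$.

The fast part has variance $s^2\to1$ and correlation
\[
\tilde r(k)=s^{-2}\int_{v<u}\exp(-ke^{-v})\,\lambda(dv)\le r(k)/s^2 .
\]
For large $u$ we thus have $0\le\tilde r(k)\le r_*<1$ for all $k\ge1$. Now let $n^{3/4}\le k\le n$ and $h=\ln(n/k)$. Up to the factor $s^{-2}$, the contributions to $\tilde r(k)$ are as follows. The range $v<u/2$ gives at most $\exp(-n^{1/4})$. Of the rest, the range $u-v\le h+1$ gives at most $\epsilon(u)(h+1)/u$. For $j\ge1$, the range $h+j<u-v\le h+j+1$ gives at most $\exp(-e^j)\,\epsilon(u)(h+j+1)/u$. Summing,
\begin{equation}
u\,\tilde r(k)\le\epsilon'\,[1+\ln(n/k)],\qquad \epsilon'\to0 . \label{eq:tail}
\end{equation}

Let $a_n$ be the level that a standard Gaussian exceeds with probability $1/n$, so that $a_n^2=2u-\ln u+O(1)$. We claim that the two point sets
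\begin{equation}
\Big\{\Big(j/n,\ \sqrt{2u}\,\big[\pm(X_j-Z_1)/s-a_n\big]\Big)\Big\} \label{eq:points}
\end{equation}
converge jointly to $\Pi^\pm$ on $[0,1]\times(-\infty,\infty]$. By the bound on $Z$, we may replace $X_j-Z_1$ by $Y_j$. For independent standard Gaussians in place of $Y_j/s$ the claim is classical~\cite{LLR}, so it suffices to compare Laplace functionals.

Take smooth nonnegative test functions that vanish below some height and are independent of the height above another. The Laplace functional is then $\av{\prod_j\psi_j(Y_j/s)}$, with $0<\psi_j\le1$ and $\int|\psi_j'|\le C$. Moreover, $\psi_j'(z)=0$ for $|z|<a$, where $a^2=2u-\ln u+O(1)$. Interpolate linearly between the two covariance matrices and integrate by parts. At $|z|,|z'|\ge a$, the standard bivariate Gaussian density with correlation in $[0,\tilde r]$ is at most $C\exp[-a^2/(1+\tilde r)]$. The two functionals therefore differ by at most
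\[
Cn\sum_{1\le k<n}\tilde r(k)\exp\Big[-\frac{a^2}{1+\tilde r(k)}\Big].
\]
Fix $0<\gamma<\min\{3/4,(1-r_*)/(1+r_*)\}$. The terms with $k\le n^\gamma$ sum to at most $n^{1+\gamma-2/(1+r_*)+o(1)}\to0$. For $n^\gamma<k<n^{3/4}$ we have $\tilde r(k)\to0$ uniformly, so these terms sum to at most $n^{-1/4+o(1)}$. By Eq.~(\ref{eq:tail}), the remaining terms sum to at most
\[
\frac{Cu}{n}\sum_{n^{3/4}\le k<n}\tilde r(k)\,e^{2u\tilde r(k)}\le\frac{C\epsilon'}{n}\sum_{k<n}\Big(1+\ln\frac nk\Big)\Big(\frac{en}{k}\Big)^{2\epsilon'}=O(\epsilon').
\]
This proves the claim.

\emph{Step 3: Regular windows.} In the coordinates~(\ref{eq:points}), the labels of $X$ follow the same rules as those of $\Pi^\pm$. We check that only finitely many points matter in the window $(e^{-K},1]$. Almost surely, $\Pi^\pm$ has an E label at some time $t'<e^{-K}$. Before $t'$ there is a point of $\Pi^-$, of height $y_0$ say, followed by a point of $\Pi^+$, of height $x_0$. Let $\bar x$ and $\bar y$ be the largest heights of $\Pi^+$ and $\Pi^-$ on $[0,1]$. From $t'$ on, the labels and the values of $b$ involve only points of height at least
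\[
\min\{y_0,\ x_0+y_0-\bar x,\ x_0+y_0-\bar y\}.
\]
These are finite in number, and almost surely there are no ties among their times, heights or sums of heights. Thus $V^*(e^{-K},1]$ and $b(1)-b(e^{-K})$ are almost surely continuous functionals of the point sets.

Fix a small $\eta>0$. Call the window $(e^{u-K},e^u]$ \emph{regular} if $V$ increases across it by an amount within $\eta K$ of $2K/3$, and $B$ increases by at least $(2-\eta)K/\sqrt{2u}$. By Lemma~\ref{lem:poisson} and Step 2, we can choose $K$, and then $\epsilon$ and $u_0$, so that the window is regular with probability at least $1-\eta$ whenever $u\ge u_0$ and $\epsilon(u)\le\epsilon$.

Now let $n$ be the length of the whole trace and $U=\ln n$. Consider the disjoint windows ending at the points $u_i\in[K,U]$ of a progression with spacing $K$. By Eq.~(\ref{eq:most}) and averaging over the offset, we can choose the progression so that all but $o(U)$ of the $u_i$ satisfy these two conditions. The number $V_{\rm reg}$ of valleys in regular windows is at most $(2/3+\eta)U$, and its mean is at least $(1-\eta)(2/3-\eta)U-o(U)$. Hence
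\begin{equation}
\av{|V_{\rm reg}-2U/3|}\le C\eta U+o(U). \label{eq:reg}
\end{equation}

The regular windows also account for nearly all of the barrier. Let $\Sigma$ be the sum of $(2-\eta)K/\sqrt{2u_i}$ over them. Comparison with $\int_0^Udu/\sqrt{2u}$ gives
\[
\Sigma\le\min(B_n,2\sqrt{2U}),\qquad \av\Sigma\ge(1-\eta)(2-\eta)\sqrt{2U}-o(\sqrt U).
\]
On the other hand, $B_n\le\max_jX_j-\min_jX_j$. The elementary bounds on Gaussian maxima give $\av{B_n}\le2\sqrt{2U}$, and $B_n\le2\sqrt{2U}$ with probability tending to one. As $\eta$ is arbitrary, the claim about $B_n$ follows. In addition, for large $U$,
\begin{equation}
\av{\text{increase of $B$ outside regular windows}}\le\av{B_n-\Sigma}\le5\eta\sqrt U . \label{eq:budget}
\end{equation}

\emph{Step 4: The other windows contain few valleys.} It remains to exclude many records that each raise the barrier only minutely. The sequence $X$ is a superposition of independent Ornstein-Uhlenbeck processes, and the noise received in one step has variance $q$. Given the past, $X_k$ is therefore Gaussian with variance in $[q,1]$. Its conditional mean $\hat X_k$ is centered Gaussian with variance at most one.

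Step $k$ is a B exactly when $X_k>\ell_k=m_{k-1}+B_{k-1}$, and it then raises the barrier by $X_k-\ell_k$. Note that $\ell_k\le\max_{j<k}X_j$. Outside an event of probability at most $2n\,e^{-9U/2}$, determined by the past, $\hat X_k$ and all earlier $X_j$ lie in $[-3\sqrt U,3\sqrt U]$. Then $\ell_k-\hat X_k\le6\sqrt U$. The hazard rate of a standard Gaussian at $z$ is at most $1+\max(z,0)$, so the conditional hazard rate of $X_k$ on $[\ell_k,\ell_k+1]$ is at most $8\sqrt U/q$.

Let $S$ be the mean number of B labels up to step $n$. For $0<\delta\le1$, let $S_\delta$ be the mean number of those that raise the barrier by at most $\delta/\sqrt U$. The hazard bound and the bound on $\av{B_n}$ give, respectively,
\[
S_\delta\le\frac{8\delta}{q}\,S+1,\qquad S\le S_\delta+\frac{3U}{\delta}.
\]
The choice $\delta=q/16$ yields $\av{V(n)}\le S\le100U/q$. For general $\delta$, Eq.~(\ref{eq:budget}) then gives
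\[
\av{V(n)-V_{\rm reg}}\le S_\delta+\frac{5\eta U}{\delta}\le\Big(\frac{800\,\delta}{q^2}+\frac{5\eta}{\delta}\Big)U+1 .
\]
Take $\delta=\sqrt\eta$, combine with Eq.~(\ref{eq:reg}), and let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to a further subsequence on which Proposition~\ref{prop:clt} holds. For fixed $n$, the count $V(n)$ is a bounded function of the differences $x_k-x_1$, and it is locally constant off finitely many hyperplanes. The limit has a density, because its one-step conditional variances are positive. Hence $V(n)$ converges in law to the valley count of $X$.

Condition on $\rho$ and apply Proposition~\ref{prop:gauss} to $X/\sqrt\chi$, for which $q\ge c/\chi$. The conditional mean of $|V(n)/\ln n-2/3|$ tends to zero and is bounded by $1+C\chi$. Since $\av\chi\le c_\beta$, dominated convergence completes the proof.
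\end{proof}

In the same order of limits, the two propositions also give the height of the record barrier,
\begin{equation}
B_n\simeq\sqrt{8\chi N\ln n},\qquad \chi\ge c,\quad \av\chi\le c_\beta . \label{eq:barrier}
\end{equation}
Record barriers thus keep rising for every $p$, with an amplitude bounded by the specific heat.

\subsection{Valleys Counted from the Quench}\label{sec:quench}

At early times the energy drifts downward, and valleys arise from brief excursions against that drift. The excursions grow as the drift weakens, which it must do in any system whose energy per spin is bounded.

\begin{proof}[Proof of Theorem~\ref{thm:quench}]
Constants depend only on $d$ and $T$, and ``w.h.p.'' means with probability tending to one. Let $R=-\cL H/N$ be the rate of heat release per spin. For random spins, $\nabla_iH$ is twice a sum of $2d$ independent signs. Since $w(-x)>w(x)$ for $x>0$, the initial value of $R$ concentrates at a constant $R_0>0$. Each flip changes $R$ by at most $C/N$.

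Let $\tau(\epsilon)$ be the first time at which $R\le\epsilon$. We consider fixed $\epsilon\le\epsilon_0$, where $\epsilon_0$ is a small constant. On bounded time intervals, Doob's inequality gives $H(\sigma(s))=-N\int_0^sR\,ds'+O(\sqrt N)$ in probability. As $H\ge-dN$, w.h.p.\ $\tau(\epsilon)\le2d/\epsilon$. It takes a time at least $c$ for $R$ to fall to $R_0/2$, so w.h.p.\ $H\le-cN$ on $[\tau(R_0/2),\tau(\epsilon)]$. Because $H=-\frac14\sum_i\nabla_iH$, this implies $\Gamma(H,H)\ge cN$ there. Finally, $|\nabla_iH|\le4d$ gives, for $0<\theta\le1$,
\begin{equation}
-\theta R+c\theta^2\,\frac{\Gamma(H,H)}N\le\frac{e^{-\theta H}\cL e^{\theta H}}{N}\le-\theta R+C\theta^2 . \label{eq:drift}
\end{equation}

We first bound the barrier from above. For $\theta=c\epsilon$, Eq.~(\ref{eq:drift}) makes $e^{\theta H}$ a supermartingale until $\tau(\epsilon)$. After any stopping time, the largest rise of $H$ above its current value before $\tau(\epsilon)$ is therefore dominated by an exponential variable of mean $C/\epsilon$. A union bound over the flips, of which there are w.h.p.\ fewer than $N^2$, shows that the barrier at $\tau(\epsilon)$ is w.h.p.\ at most $C_1\ln N/\epsilon$.

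For a lower bound, consider the $c\epsilon N$ flips that follow $\tau(3\epsilon/2)$. Throughout them, $\epsilon<R<2\epsilon$ and $\Gamma(H,H)\ge cN$. The mean energy change per flip is at most $-\epsilon$, while $e^{\theta H}$ is a submartingale for $\theta=C\epsilon\le1$. Divide these flips into trials, each ending when $H$ has risen by $\ln N/(3\theta)$ or fallen by $1/\theta$. To define the trials beyond this stretch, continue with steps drawn from its last step distribution. By optional stopping, each trial has conditional mean length at most $(1/\theta+4d)/\epsilon$, and ends in a rise with conditional probability at least $cN^{-1/3}$. W.h.p., $\lceil\sqrt N\rceil$ trials fit into the stretch and one of them ends in a rise. The barrier at $\tau(\epsilon)$ is thus w.h.p.\ at least $c_1\ln N/\epsilon$.

Put $\epsilon_j=\epsilon_0(c_1/2C_1)^j$. Between $\tau(\epsilon_{j-1})$ and $\tau(\epsilon_j)$, the barrier grows w.h.p.\ by at least $c_1\ln N/(2\epsilon_j)$. Given the past, the contribution of each run of B's in this interval is dominated by $4d$ plus an exponential variable of mean $C/\epsilon_j$. By the law of large numbers, the interval contains w.h.p.\ at least $c\ln N$ runs, with $c$ independent of $j$. For $t\ge t_0$, at least $c\ln t$ indices $j\ge1$ satisfy $2d/\epsilon_j\le t$, and summing over them proves the theorem.
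\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that an aged Ising system produces valleys at the asymptotic rate $2/3$ per unit of $\ln t$, whether it is a spin glass, a ferromagnet or a paramagnet. The law needs only detailed balance, short-range interactions and a finite specific heat. Rising record barriers, Eq.~(\ref{eq:barrier}), are equally general. Both arise from reversible fluctuations, so neither is evidence of a hierarchical landscape. For the count that starts at the quench, Theorem~\ref{thm:quench} gives a logarithmic lower bound on both sides of $p_c$.

These results suggest that the plateaus of Ref.~\cite{BR} reflect the size of the sample, since the count must stop once the lowest accessible energy is reached. A rough estimate, which plays no part in the proofs, supports this. At $p=0.85$ in $d=3$, about $18\%$ of the spins have exactly two antiferromagnetic bonds, and flipping one of them in the aligned state costs an energy of $4$. At $T=0.7$ and $N=16^3$, only about $0.18\,Ne^{-4/T}\approx2.4$ of them are excited at a given time, which is far from the Gaussian regime. The transition in the magnetization, and the local irreversible events studied in Ref.~\cite{SB18}, are not called into question.

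Our analysis has limits. The exact coefficient is proved for records that are reset after the waiting time and read once per sweep, with $N\to\infty$ taken first. Without the reset we have only a lower bound, and we do not control times that grow with $N$. Temperatures with divergent specific heat are excluded. So is the Sherrington-Kirkpatrick family of Ref.~\cite{BR}, with $p=\frac12+\alpha/\sqrt N$, because Proposition~\ref{prop:clt} uses locality. Its equilibrium boundary at low temperature, $\alpha=1/2$, was predicted by Toulouse~\cite{Toulouse} and recently proved for Gaussian bonds by Pei~\cite{Pei}. Proposition~\ref{prop:gauss} would give the same two-thirds law there, if the Gaussian limit~(\ref{eq:cov}) can be established.

\end{document}
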